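\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\Vec}{\mathbf{Vec}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[An explicit bound for implicitisation]{An explicit bound for
implicitisation in polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blatter, Draisma and Ventura gave an algorithm that, for a morphism
$A \times P \to B \times Q$ between products of affine varieties and
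polynomial functors in characteristic zero, searches for a vector space
$U$ from which set-theoretic equations for the image closure can be
pulled back. Their method yields no bound on $\dim U$. We replace the
search by a closed formula, valid in every characteristic. The formula
does not depend on $A$, $B$ or the morphism, and it is polynomial in the
length of $P$. The exponent of this polynomial is exponential in the
degree of $P$, and we construct examples which show that this cannot be
avoided. The same bound holds for the image itself.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Implicitisation in polynomial functors}

Many varieties of tensors come with a parameterisation that makes sense
for every finite-dimensional vector space $V$. Formally, one has affine
varieties $A,B$ over an algebraically closed field $K$, polynomial
functors $P,Q$ that are \emph{pure}, i.e., vanish on the zero space, and
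maps
\[ \alpha_V: A \times P(V) \to B \times Q(V) \]
that are natural in $V$. The implicitisation problem asks for equations
for all the varieties $X(V):=\ol{\im(\alpha_V)}$ simultaneously. We say
that $X$ is \emph{determined in dimension $n$} if, for all $V$,
\[ X(V)=\{(b,q) \mid (b,Q(\phi)q) \in X(K^n) \text{ for all }
\phi \in \Hom(V,K^n)\}. \]
Once such an $n$ is known, the problem reduces, set-theoretically, to a
single classical elimination.

\begin{ex} \label{ex:Strength}
A form in $S^d V$ has \emph{strength} at most $k$ if it equals
$g_1h_1+\cdots+g_kh_k$ for forms $g_i,h_i$ of positive degrees, and
\emph{border strength} at most $k$ if it lies in the closure of the set
of such forms. Here $A$ is the finite set of possible degree sequences,
$B$ is a point, $P=(S^1 \oplus \cdots \oplus S^{d-1})^{\oplus 2k}$ and
$Q=S^d$. For cubics, strength is also called q-rank or slice rank.
Replacing symmetric powers by tensor powers, and degrees by bipartitions
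of the $d$ factors, gives \emph{partition rank} and its border version.
\end{ex}

\subsection{Earlier work}

Draisma's Noetherianity theorem \cite{Dra19}, preceded by \cite{DES17}
for cubics, shows that $X$ is determined in some dimension. Versions of
Chevalley's theorem, which concern the image rather than its closure, are
proved in \cite{BDES21,Bla24,BDS25}. The Main Theorem of Blatter, Draisma
and Ventura \cite{BDV24} says that in characteristic zero a suitable $n$
can be computed from $\alpha$. Their algorithm tries $n=0,1,2,\ldots$ and
searches in parallel for a certificate of correctness, which exists by
\cite{BDES23}. Its termination rests on Noetherianity and gives no
estimate for $n$.

To our knowledge, explicit values have been available only in special
cases. These include the classical case where $P$ has degree $1$; see the
introduction of \cite{FGOV25} for an overview. In that paper, Flavi,
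Gesmundo, Oneto and Ventura prove that $n=14$ works for complex cubics of
slice rank at most $2$, and conjecture that $2k+1$ works for cubics of
slice rank at most $k$. There are also quantitative results of an
approximate kind. Tensors of high slice rank or partition rank have small
subtensors of high rank \cite{Kar22}, even with linear bounds
\cite{Met26}, and in characteristic zero or large, strength is bounded by
a polynomial in border strength \cite{BDLZ25}. These results allow a loss
in the rank, so they do not cut out the locus of rank at most $k$.

\subsection{Main results}

The \emph{length} of a polynomial functor is its number of composition
factors. In characteristic zero, this is its number of Schur functor
summands.

\begin{thm}[Main Theorem; see Theorem~\ref{thm:Upper} for a more general
statement] \label{thm:Main}
Let $K$ have arbitrary characteristic, let $e,r \geq 1$, and let $P$ have
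degree at most $e$ and length at most $r$. Set
$\ell:=\max\{e+1,\deg Q\}$. Then for every morphism
$\alpha:A \times P \to B \times Q$, both the image of $\alpha$ and its
closure are determined in dimension
\[ N(e,r,\ell):=\bigl(\ell^{e+2}\, r\bigr)^{(e-1)2^{e-1}+1}. \]
If $Q$ is a direct sum of symmetric powers, then one may take
$\ell:=e+1$, so that the bound depends on $P$ alone.
\end{thm}

\begin{cor} \label{cor:Strength}
Let $d \geq 2$ and $k \geq 1$. In every characteristic, the loci of
strength $\leq k$ and of border strength $\leq k$ in $S^d$ are determined
in dimension $(2kd^{2d})^{(d-2)2^{d-2}+1}$. The same holds for partition
rank and border partition rank of tensors of order $d$.
\end{cor}

The results and the conjecture quoted above might suggest that a bound
linear in $r$ holds in general. Our second result shows that this is
false, and that the exponent of $r$ has to grow exponentially with $e$.

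\begin{thm}[See Theorem~\ref{thm:Lower}] \label{thm:Sharp}
Let $n(e,r)$ be the least $n$ such that the image closure of every
morphism $P \to Q$ of pure polynomial functors of degree at most $e$,
with $P$ of length at most $r$, is determined in dimension $n$. For each
$e \geq 5$ there are constants $c_e,C_e>0$ such that, for all
sufficiently large $r$,
\[ c_e\, r^{2^{\lfloor (e-2)/3 \rfloor}} \leq n(e,r) \leq
C_e\, r^{(e-1)2^{e-1}+1}. \]
\end{thm}

\subsection{Structure of the proof}

A point $q$ lies in the image closure of $\alpha:P \to Q$ when the
equation $\alpha(p)=q$ has an approximate solution over a valued field.
We therefore work with sets defined by valuation inequalities, which we
call \emph{tubes}, and eliminate the unknown $p$ from such a set, one
composition factor at a time.

The pattern of this induction is due to Draisma \cite{Dra19}: one shifts
the functor, extracts from a given equation a new one whose leading part
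is additive on an irreducible subfunctor, and divides out that
subfunctor. The observation that the space in which the equations live
can be kept fixed during the recursion comes from the parameterisation
algorithm in \cite{BDV24}. Points over Laurent series were used to study
image closures in \cite{BDES23}.

The main new step is Proposition~\ref{prop:Step}, which carries out one
round of this induction for tubes, in any characteristic. The number of
rounds then does not depend on the order of the poles in an approximate
solution, and we can count it. When all of $P$ has been eliminated, we
are left with Zariski-closed conditions on a shift of $q$. A dimension
count transfers these from a general projection of $q$ to $q$ itself.

The lower bound uses a recursion that squares a dimension at a constant
cost in degree, in the spirit of the construction of Mayr and Meyer
\cite{MM82}.

\subsection{Outlook}

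All our statements are set-theoretic, as in \cite{BDV24}; we say nothing
about generators of the ideal of $X$. Moreover, a bound that covers all
morphisms can be poor for a particular one. For cubics of slice rank at
most $2$ ours is much larger than $14$, and we do not settle the
conjecture from \cite{FGOV25}.

\subsection{Organisation of the paper}

Section~\ref{sec:Prelim} fixes notation and introduces tubes.
Section~\ref{sec:Elim} contains the elimination theorem, from which we
deduce the Main Theorem in Section~\ref{sec:Impl}. The lower bound is
proved in Section~\ref{sec:Lower}.

\section{Preliminaries} \label{sec:Prelim}

\subsection{The ground field}

Throughout, $K$ is algebraically closed, and varieties are identified
with their sets of $K$-points. We write $\Vec$ for the category of
finite-dimensional $K$-vector spaces. The symbols $\Hom$, $\End$ and
$\otimes$ always refer to $K$.

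Let $\Omega$ be an algebraic closure of $K((t))$, with the absolute value
$|\cdot|$ extending a $t$-adic one. Let $\cO$ be its valuation ring and
$\fm$ the maximal ideal, so that $\cO/\fm=K$. Elements of $\cO$ are
called \emph{integral}. For $Z \in \Vec$ we put
$Z_\Omega:=\Omega \otimes Z$ and $Z_\cO:=\cO \otimes Z$.

We use the standard valuative description of image closures: if
$\theta:Y \to Z$ is a morphism of affine varieties and
$z \in \ol{\theta(Y)}$, then there is an $\Omega$-point $y$ of $Y$ such
that $\theta(y)$ is an $\cO$-point of $Z$ that reduces to $z$ modulo
$\fm$. (If $z \notin \theta(Y)$, take a formal branch at $z$ of a curve
whose generic point lies in the constructible set $\theta(Y)$, and lift
it over $\Omega$.)

\subsection{Polynomial functors} \label{ssec:Functors}

A functor $P:\Vec \to \Vec$ is \emph{polynomial of degree at most $e$} if
all maps $\Hom(U,V) \to \Hom(P(U),P(V))$ are polynomial of degree at most
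$e$. We abbreviate $P(\phi)p$ to $\phi_*p$, also for
$p \in P(U)_\Omega$. We have $P=P_0 \oplus \cdots \oplus P_e$, where a
scalar $\zeta$ acts on $P_j(V)$ as $\zeta^j$, and $P$ is pure if and only
if $P_0=0$. We write $T^j$ for the functor $V \mapsto V^{\otimes j}$.

We need two facts from representation theory. First, for $n \geq j$,
evaluation at $K^n$ is an equivalence from homogeneous polynomial
functors of degree $j$ to finite-dimensional homogeneous polynomial
$\GL_n$-representations of degree $j$ \cite[Lemma 3.4]{FS97}. In
particular, polynomial functors have finite length, and $T^j$ has length
at most $\dim T^j(K^j)=j^j$. Second, every irreducible functor of degree
$j$ is a composition factor of $T^j$, being a quotient of a Weyl module
\cite[Chapter 5]{Gre80}.

\subsection{Subsets and morphisms}

Let $A,B$ be affine varieties and $P,Q$ pure polynomial functors. A
\emph{subset} $X$ of $B \times Q$ consists of subsets
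$X(V) \subseteq B \times Q(V)$ that are compatible with all maps
$\id_B \times Q(\phi)$. It is \emph{closed} if each $X(V)$ is. Being
determined in dimension $n$ is defined as in the introduction. It implies
being determined in every larger dimension.

A \emph{morphism} $\alpha:A \times P \to B \times Q$ is a family of
morphisms of varieties $\alpha_V$ that is natural in $V$. Naturality for
$V \to 0$ shows that $\alpha(a,p)=(\alpha^{(0)}(a),\alpha^{(1)}(a,p))$
for a morphism $\alpha^{(0)}:A \to B$. Images and closures of subsets are
taken for each $V$ separately.

\begin{de}
A polynomial functor $Q$ is \emph{$n$-separated} if for every $V$ and
every nonzero $q \in Q(V)$ there is a $\psi \in \Hom(V,K^n)$ with
$\psi_*q \neq 0$. Equivalently, $Q(V)^*$ is spanned by pull-backs of
linear forms on $Q(K^n)$.
\end{de}

Every $Q$ of degree at most $n$ is $n$-separated. Indeed, after choosing
a basis of $V$, a nonzero weight component of $q$ involves at most $n$
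basis vectors, and it survives the coordinate projection onto their span.
A direct sum of symmetric powers is $n$-separated for all $n \geq 1$,
because a nonzero form does not vanish everywhere.

\subsection{Shifting}

Let $F$ be a pure polynomial functor and $W \in \Vec$. We define the pure
polynomial functor $F^W$ by
\[ F^W(V):=\ker\bigl(F(W \oplus V) \to F(W)\bigr), \quad \text{so that}
\quad F(W \oplus V)=F(W) \oplus F^W(V). \]
This is the pure part of the shift of $F$ over $W$. The inclusion
$V \to W \oplus V$ makes $F$ a subfunctor of $F^W$, and the projection
$W \oplus V \to V$ induces a retraction $\pi:F^W \to F$. The operation
$F \mapsto F^W$ is exact. If $F$ has degree at most $j$, then so does
$F^W$, and $(F^W)_j=F_j$ \cite[Lemma 14]{Dra19}.

For $p \in F(V)_\Omega$ and $w \in \Hom(V,W)$, let $p^w$ be the component
of $(w,\id_V)_*p$ in $F^W(V)_\Omega$. For every linear map
$\psi:V \to V'$ we then have
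\begin{equation} \label{eq:Shift}
(w,\psi)_*p=w_*p+\psi_*p^w, \qquad \text{and} \qquad \pi(p^w)=p.
\end{equation}
Shifts compose: $(F^W)^{W'}=F^{W \oplus W'}$ and
$(p^w)^{w'}=p^{(w,w')}$, compatibly with the maps $\pi$.

\subsection{Gluing}

From here to the end of Section~\ref{sec:Impl} we fix an integer
$\ell \geq 2$ and put $E:=K^\ell$. The next lemma assembles a tensor from
its prospective images in $E$.

\begin{lm} \label{lm:Glue}
Let $R$ be a homogeneous polynomial functor of degree $j<\ell$, let
$V \in \Vec$, and let $H$ be a $K$-vector space, possibly of infinite
dimension. Let $b:\Hom(V,E) \to H \otimes R(E)$ be a map of sets with
$b(\sigma\psi)=\sigma_*b(\psi)$ for all $\psi$ and all
$\sigma \in \End(E)$. Then there is a $u \in H \otimes R(V)$ with
$b(\psi)=\psi_*u$ for all $\psi$.
\end{lm}

\begin{proof}
Write $V=K^n$ and $E=E' \oplus K$. Let $\psi \in \Hom(V,E')$, $v \in E'$,
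$\xi \in V^*$ and $\zeta \in K$. Then
$\psi+\zeta v\xi=\sigma_\zeta \circ (\psi,\xi)$, where
$\sigma_\zeta(x,y):=(x+\zeta yv,0)$. Hence $b(\psi+\zeta v\xi)$ is a
polynomial of degree at most $j$ in $\zeta$. In particular, the
restriction of $b$ to $\Hom(V,E')$ is polynomial of degree at most $j$ in
each matrix entry separately, so by interpolation it is a polynomial map.
It is homogeneous of degree $j$ because $b(\zeta\psi)=\zeta^jb(\psi)$.
Thus each of its monomials involves at most $j$ columns of $\psi$.

For $I \subseteq \{1,\ldots,n\}$ let $\rho_I \in \End(V)$ be the
corresponding coordinate projection. Inclusion-exclusion gives
\[ b(\psi)=\sum_{|J| \leq j}\ \sum_{I \subseteq J} (-1)^{|J \setminus I|}
\,b(\psi\rho_I) \qquad \text{for } \psi \in \Hom(V,E'). \]
For $|I| \leq j$, factor $\rho_I=\iota_I\psi_I$ with $\psi_I:V \to E$ and
$\iota_I:E \to V$, and put $u_I:=(\iota_I)_*b(\psi_I)$. Then
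$b(\psi\rho_I)=\psi_*u_I$. So the corresponding signed sum $u$ of the
$u_I$ satisfies $b(\psi)=\psi_*u$ for all $\psi \in \Hom(V,E')$. For
arbitrary $\psi \in \Hom(V,E)$, it follows that $b(\psi)-\psi_*u$ is
killed by all linear maps $E \to E'$. As $R$ is $(\ell-1)$-separated,
this difference is zero.
\end{proof}

\subsection{Tubes}

Let $Z \in \Vec$. For a polynomial $f$ on $Z_\Omega$, let $\|f\|$ be the
largest absolute value of a coefficient of $f$ with respect to a basis of
$Z$. We have $|f(z)| \leq \|f\|$ for all $z \in Z_\cO$. Equality holds
for all $z$ in a dense open subset of $Z$, as one sees by scaling $f$ and
reducing modulo $\fm$. Consequently, $f$ has integral values on $Z$ if
and only if it has integral coefficients, if and only if it has integral
values on $Z_\cO$.

\begin{de}
A \emph{tube} in $Z_\Omega$ is a set of the form
$\{z \in Z_\Omega \mid f_1(z),\ldots,f_k(z) \in \cO\}$, where
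$f_1,\ldots,f_k$ are polynomials on $Z_\Omega$. A \emph{tube $C$ in a
polynomial functor} $F$ is a family of sets of the form
\[ C(V)=\{p \in F(V)_\Omega \mid \psi_*p \in C_0 \text{ for all }
\psi \in \Hom(V,E)\}, \]
where $C_0$ is a tube in $F(E)_\Omega$. We say that $C_0$, or a list of
polynomials defining $C_0$, \emph{defines} $C$.
\end{de}

Tubes are unbounded analogues of the Weierstrass domains of rigid
geometry.

\begin{lm} \label{lm:Tubes}
Let $C$ be a tube in $Z_\Omega$.
\begin{enumerate}
\item Let $H,Z' \in \Vec$ and let
$\gamma:H_\Omega \times Z'_\Omega \to Z_\Omega$ be a polynomial map. Then
$\{z' \mid \gamma(h,z') \in C \text{ for all } h \in H\}$ is a tube, and
it does not change if we let $h$ run through $H_\cO$ instead of $H$.
\item The set $C \cap Z$ is Zariski-closed in $Z$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $f_1,\ldots,f_k$ define $C$. Both sets in (1) are defined by the
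coefficients of the $f_i(\gamma(h,z'))$ as polynomials in $h$. The set in
(2) is the common zero set of the polynomials $\chi \circ f_i:Z \to K$,
where $\chi$ runs through the $K$-linear maps $\Omega \to K$ that vanish
on $\cO$.
\end{proof}

\section{Elimination} \label{sec:Elim}

\subsection{The result}

Suppose that a tube in $P \oplus Q$ contains a point $(p,q)$. The
following theorem provides conditions on a shift of $Q$ that are
satisfied by $q$ and that guarantee, in every dimension, the existence of
a matching element of $P$.

\begin{thm} \label{thm:Elim}
Let $1 \leq e<\ell$ and $r \geq 1$, and let $P$ be a pure polynomial
functor of degree at most $e$ and length at most $r$. There is an integer
$s \geq 0$ with
\[ \ell(s+1) \leq (\ell^{e+2}r)^{2^{e-1}}, \qquad \text{and } s \leq r
\text{ if } e=1, \]
such that $W:=E^s$ has the following property. Let $Q$ be a pure
polynomial functor, $C$ a tube in $P \oplus Q$, $U \in \Vec$ and
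$(p,q) \in C(U)$. Then for every $w$ in some Zariski-dense subset of
$\Hom(U,W)$ there is a tube $D$ in $Q^W$ such that
\begin{enumerate}
\item $q^w \in D(U)$; and
\item for all $V \in \Vec$ and $y \in D(V)$ there is a
$p' \in P(V)_\Omega$ with $(p',\pi(y)) \in C(V)$.
\end{enumerate}
\end{thm}

\subsection{Projecting a tube}

We begin with a finite-dimensional situation in which the projection of a
tube is again a tube.

\begin{lm} \label{lm:Project}
Let $Z \in \Vec$, let $L \subseteq Z$ be a subspace with coordinates
$u_1,\ldots,u_n$, and let $\tau \in \Omega^*$ and $\kappa \geq 1$. Let
$G_1,\ldots,G_n$ be polynomials on $Z_\Omega$ such that, for
$z \in Z_\Omega$ and $u \in L_\Omega$,
\[ G_i(z+\tau u)=h_i(u)+(\text{terms of degree} <\kappa \text{ in } u), \]
where $h_i$ is a form of degree $\kappa$ that does not depend on $z$ and
satisfies $\|h_i-u_i^\kappa\|<1$. Let $D \subseteq Z_\Omega$ be a tube
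with $D+\tau L_\cO=D$ on which all $G_i$ take integral values. Then the
image of $D$ in $(Z/L)_\Omega$ is a tube, and every nonempty fibre of
$D \to (Z/L)_\Omega$ is a single coset of $\tau L_\cO$.
\end{lm}

\begin{proof}
If $u \neq 0$ and $|u_i|$ is maximal among $|u_1|,\ldots,|u_n|$, then
$|h_i(u)|=|u_i|^\kappa$. In particular, the $h_i$ have no common zero
other than $0$. For $z \in D$, the polynomials $u \mapsto G_i(z+\tau u)$
have integral coefficients, since $z+\tau L_\cO \subseteq D$. So if
$u \notin L_\cO$ and $i$ is as before, then
$|G_i(z+\tau u)|=|u_i|^\kappa>1$. Hence, for $z \in D$ and
$u \in L_\Omega$,
\begin{equation} \label{eq:Fibre}
z+\tau u \in D \iff G_i(z+\tau u) \in \cO \text{ for all } i
\iff u \in L_\cO.
\end{equation}
This proves the statement about the fibres.

Let $\Gamma$ be the coordinate ring of $(Z/L)_\Omega$. After choosing a
complement to $L$, the coordinate ring of $Z_\Omega$ is
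$\Gamma[u_1,\ldots,u_n]$, and we may scale the $u_i$ by $\tau$ so that
$G_i$ has leading form $h_i$ for the degree in $u$. The $h_i$ form a
regular sequence, so they generate the ideal of leading forms of
$(G_1,\ldots,G_n)$. Therefore $\Gamma':=\Gamma[u]/(G_1,\ldots,G_n)$ has
associated graded ring
$\Gamma \otimes_\Omega \Omega[u]/(h_1,\ldots,h_n)$, and is a free
$\Gamma$-module of rank $\kappa^n$. In particular, the set $Z_y$ of
common zeros of the $G_i$ above a point $y \in (Z/L)_\Omega$ is finite
and nonempty. By \eqref{eq:Fibre}, $y$ lies in the image of $D$ if and
only if $Z_y \subseteq D$.

For each of the polynomials $f$ that define $D$, consider the
characteristic polynomial of multiplication by $f$ on $\Gamma'$. Its
coefficients lie in $\Gamma$, and the roots of its specialisation at $y$
are the values of $f$ on $Z_y$. A monic polynomial over $\Omega$ has
integral roots if and only if it has integral coefficients. So these
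finitely many elements of $\Gamma$ define the image of $D$.
\end{proof}

\subsection{Removing an irreducible subfunctor}

\begin{prop} \label{prop:Step}
Let $F$ be a pure polynomial functor, $R \subseteq F$ an irreducible
subfunctor of degree $j<\ell$, $C$ a tube in $F$, and $p \in C(U)$. Then
for every $w$ in some dense open subset of $\Hom(U,E)$ there is a tube
$C'$ in $F^E/R$ such that
\begin{enumerate}
\item the class of $p^w$ lies in $C'(U)$; and
\item for all $V$, every $y \in C'(V)$ has a lift $z \in F^E(V)_\Omega$
with $\pi(z) \in C(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the largest ball around $p$.} Let $f_1,\ldots,f_k$ define
$C$. We may shrink $C$ as long as $p \in C(U)$. So we may assume that the
$f_i$ include small nonzero multiples of all coordinates on $F(E)$. For
$\psi \in \Hom(U,E)$ and $u \in R(E)$, expand
\[ f_i(\psi_*p+u)=\sum_\nu c_{i,\nu}(\psi)\,u^\nu \]
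in monomials in $u$. Then $\|c_{i,0}\| \leq 1$ because $p \in C(U)$. Since
$R(E) \neq 0$, our assumption implies that some $c_{i,\nu}$ with
$\nu \neq 0$ is nonzero. The value group of $\Omega$ is divisible, so
there is a $\tau \in \Omega^*$ with
\[ \max_{i,\ \nu \neq 0}\ |\tau|^{|\nu|}\,\|c_{i,\nu}\|=1. \]
Take $(i,\nu)$ attaining the maximum, and fix any $w$ in the dense open
subset of $\Hom(U,E)$ on which $|c_{i,\nu}(w)|=\|c_{i,\nu}\|$.

\emph{Step 2: a polynomial with additive reduction.} Let $\cA$ be the set
of polynomials $g$ on $F(E)_\Omega$ for which $g(\psi_*p+\tau u)$, as a
polynomial in $(\psi,u)$, has integral coefficients. For $g \in \cA$, let
$\bar g \in K[R(E)]$ be the reduction modulo $\fm$ of
$u \mapsto g(w_*p+\tau u)$. By Step 1, all $f_i$ lie in $\cA$ and some
$\bar f_i$ is nonconstant. Choose $g \in \cA$ such that $\bar g$ is
nonconstant of the smallest possible degree $\kappa$.

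For $u' \in R(E)$, the polynomial $x \mapsto g(x+\tau u')-g(x)$ lies in
$\cA$. Its reduction $\bar g(u+u')-\bar g(u)$ has degree less than
$\kappa$ in $u$, and hence is constant. So $\bar g-\bar g(0)$ is an
additive polynomial. It follows that $\kappa$ is $1$ or a power of the
characteristic, and that the part of $\bar g$ of degree $\kappa$ equals
$\lambda^\kappa$ for a nonzero $\lambda \in R(E)^*$. Since $R(E)^*$ is an
irreducible $\GL(E)$-representation, there are
$\sigma_1,\ldots,\sigma_n \in \GL(E)$ such that the linear forms
$u_i:=\lambda \circ R(\sigma_i)$ are a basis of $R(E)^*$.

\emph{Step 3: monic equations on the shift.} For $\sigma \in \End(E)$,
let $[\id,\sigma]:E \oplus E \to E$ be the map
$(x,y) \mapsto x+\sigma y$. For $z \in F^E(E)_\Omega$ put
\[ \gamma(\sigma,z):=[\id,\sigma]_*(w_*p+z) \in F(E)_\Omega, \]
where we use the decomposition $F(E \oplus E)=F(E) \oplus F^E(E)$. For
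$u \in R(E)_\Omega \subseteq F^E(E)_\Omega$ and $\psi \in \Hom(U,E)$, the
definitions and \eqref{eq:Shift} give
\begin{equation} \label{eq:Gamma}
\begin{gathered}
\gamma(0,z)=w_*p, \qquad \gamma(\sigma,z+u)=\gamma(\sigma,z)+\sigma_*u,\\
\gamma(\sigma,\psi_*p^w)=(w+\sigma\psi)_*p.
\end{gathered}
\end{equation}
Let $\zeta$ be a variable, and let $G_i(z)$ be the coefficient of
$\zeta^{j\kappa}$ in $g(\gamma(\zeta\sigma_i,z))$. Write
$g(x+\tau u)=\sum_m g_m(x,u)$ with $g_m$ homogeneous of degree $m$ in
$u$. Since $R$ is homogeneous of degree $j \geq 1$, we find
\[ g(\gamma(\zeta\sigma_i,z+\tau u))=\sum_m \zeta^{jm}\,
g_m\bigl(\gamma(\zeta\sigma_i,z),(\sigma_i)_*u\bigr). \]
The terms with $m>\kappa$ do not contribute to the coefficient of
$\zeta^{j\kappa}$. The term with $m=\kappa$ contributes
$h_i(u):=g_\kappa(w_*p,(\sigma_i)_*u)$, which does not depend on $z$, has
integral coefficients, and reduces to $u_i^\kappa$. So the $G_i$ have the
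form required in Lemma~\ref{lm:Project}, with $Z=F^E(E)$ and $L=R(E)$.

\emph{Step 4: the tube $C'$.} Let $D$ be the set of
$z \in F^E(E)_\Omega$ such that all $f_i \circ \pi$ and all $G_i$ are
integral at $\sigma_*z+\tau u$, for all $\sigma \in \End(E)$ and
$u \in R(E)_\cO$. By Lemma~\ref{lm:Tubes}(1), $D$ is a tube. It is stable
under $\End(E)$ and under translation by $\tau R(E)_\cO$. By
Lemma~\ref{lm:Project}, its image in $(F^E/R)(E)_\Omega$ is a tube. Let
$C'$ be the tube in $F^E/R$ defined by that image.

For $\psi \in \Hom(U,E)$ and $u \in R(E)_\cO$, equations
\eqref{eq:Shift} and \eqref{eq:Gamma} yield
\begin{align*}
\pi(\psi_*p^w+\tau u)&=\psi_*p+\tau u,\\
\gamma(\zeta\sigma_i,\psi_*p^w+\tau u)
&=(w+\zeta\sigma_i\psi)_*p+\tau\zeta^j(\sigma_i)_*u.
\end{align*}
As the $f_i$ and $g$ lie in $\cA$, all $f_i \circ \pi$ and all $G_i$ are
integral at $\psi_*p^w+\tau u$. This also applies to $\sigma\psi$ in
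place of $\psi$, so $\psi_*p^w \in D$ for all $\psi$. This proves (1).

\emph{Step 5: lifting.} Let $y \in C'(V)$ and let
$z_0 \in F^E(V)_\Omega$ be any lift of $y$. For $\psi \in \Hom(V,E)$, the
set $\{u \in R(E)_\Omega \mid \psi_*z_0+u \in D\}$ is nonempty. By
Lemma~\ref{lm:Project} it is a coset of $\tau R(E)_\cO$, that is, an
element
\[ b(\psi) \in (\Omega/\tau\cO) \otimes R(E). \]
Since $D$ is stable under $\End(E)$, we have
$b(\sigma\psi)=\sigma_*b(\psi)$. Lemma~\ref{lm:Glue} now gives a
$u \in R(V)_\Omega$ such that $z:=z_0+u$ satisfies $\psi_*z \in D$ for
all $\psi$. In particular, all $f_i$ are integral at
$\pi(\psi_*z)=\psi_*\pi(z)$, so that $\pi(z) \in C(V)$.
\end{proof}

\subsection{Counting the steps}

A \emph{step} replaces a nonzero pure polynomial functor $P$ by $P^E/R$,
where $R$ is an irreducible subfunctor of $P$. A step does not raise the
degree.

\begin{lm} \label{lm:Count}
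The functor $P$ in Theorem~\ref{thm:Elim} can be turned into $0$ in $s$
steps, where $s$ satisfies the bounds in that theorem.
\end{lm}

\begin{proof}
Put $c:=\ell^{e+2}$. Since $e<\ell$, we have $c \geq \ell(e^{e+1}+1)$.
For integers $0 \leq j \leq e$ and $x \geq 1$, say that a functor $F$ has
\emph{type $(j,x)$} if its composition factors, counted with
multiplicity, are among those of
\[ \bigoplus_{i=1}^j\, (T^i)^{\oplus x^{j-i+1}}. \]
By \S\ref{ssec:Functors}, $P$ has type $(e,r)$.

Let $F$ have type $(j,x)$ with $j \geq 1$. Then $F_j$ has length at most
$e^ex$, and a step in which $R$ has degree $j$ lowers this length by one.
So after at most $e^ex$ steps we reach a functor $F'$ of degree less than
$j$. By exactness of shifting, $F'$ is a quotient of $F^{W'}$ for a space
$W'$ of dimension $m \leq \ell e^ex$. Now $(T^k)^{W'}$ is the direct sum,
over $1 \leq i \leq k$, of $\binom{k}{i}m^{k-i} \leq (em)^{k-i}$ copies
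of $T^i$. Hence, for $i<j$, the composition factors of $F'_i$ are among
those of a direct sum of
\[ \sum_{k=i}^j x^{j-k+1}(\ell e^{e+1}x)^{k-i}
\leq x^{j-i+1}(1+\ell e^{e+1})^{j-i} \leq (cx^2)^{j-i} \]
copies of $T^i$. Thus $F'$ has type $(j-1,cx^2)$.

Put $x_e:=r$ and $x_{j-1}:=cx_j^2$, so that $cx_1=(cr)^{2^{e-1}}$. We
reach $0$ after $s \leq e^e(x_e+\cdots+x_1) \leq e^{e+1}x_1$ steps. This
gives $s \leq r$ for $e=1$, and in general
$\ell(s+1) \leq \ell(e^{e+1}+1)x_1 \leq cx_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Elim}]
By Lemma~\ref{lm:Count}, it suffices to show that $W=E^s$ has the
required property whenever $P$ has degree less than $\ell$ and can be
turned into $0$ in $s$ steps. We use induction on $s$. For $s=0$, take
$D:=C$.

Otherwise, let the first step replace $P$ by $P':=P^E/R$. Apply
Proposition~\ref{prop:Step} to $F=P \oplus Q$ and the point $(p,q)$. For
$w_1$ in a dense open subset of $\Hom(U,E)$ we obtain a tube $C'$ in
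$P' \oplus Q^E$ such that $C'(U)$ has a point with second component
$q^{w_1}$. Apply the induction hypothesis to $P'$, $Q^E$, $C'$ and this
point. For $w'$ in a dense subset of $\Hom(U,E^{s-1})$, which depends on
$w_1$, we obtain a tube $D$ in $(Q^E)^{E^{s-1}}=Q^W$. The pairs
$w=(w_1,w')$ that arise in this way are dense in $\Hom(U,W)$, and
$q^w=(q^{w_1})^{w'} \in D(U)$. Property (2) follows by applying first
property (2) from the induction hypothesis and then
Proposition~\ref{prop:Step}(2).
\end{proof}

\section{Implicitisation} \label{sec:Impl}

\subsection{The result}

We prove the Main Theorem in a form that also allows equations on the
source. Theorem~\ref{thm:Main} is the case $Y=A \times P$.

\begin{thm} \label{thm:Upper}
Let $1 \leq e<\ell$ and $r \geq 1$. Let $A,B$ be affine varieties, $P$ a
pure polynomial functor of degree at most $e$ and length at most $r$, and
$Q$ a pure, $\ell$-separated polynomial functor. Let
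$\alpha:A \times P \to B \times Q$ be a morphism, and let $Y$ be a closed
subset of $A \times P$ that is determined in dimension $\ell$. Then
$\alpha(Y)$ and $\ol{\alpha(Y)}$ are determined in dimension
$N(e,r,\ell)$.
\end{thm}

Some dependence on $Q$ is necessary: the image of the zero morphism into
$\bigwedge^n$ is not determined in dimension $n-1$.

For the proof, let $s$ and $W=E^s$ be as in Theorem~\ref{thm:Elim}, and
put
\[ \delta:=\dim P^W(E), \qquad U:=W \oplus E^{\delta+1}. \]

\begin{lm} \label{lm:Size}
We have $\dim U \leq N(e,r,\ell)$.
\end{lm}

\begin{proof}
If $e=1$, then $s \leq r$ and $\delta \leq \ell r$, so
$\dim U=\ell(s+\delta+1) \leq \ell(\ell+2)r \leq \ell^3r$. Let $e \geq 2$
and put $M:=(\ell^{e+2}r)^{2^{e-1}} \geq \ell(s+1)$. Comparing $P$ with
$(T^1 \oplus \cdots \oplus T^e)^{\oplus r}$ gives
\[ \delta \leq r\sum_{j=1}^e \bigl((\ell s+\ell)^j-(\ell s)^j\bigr)
\leq e^2\ell rM^{e-1}. \]
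Hence $\dim U \leq M+\ell\delta \leq (1+e^2\ell^2)rM^{e-1} \leq
\ell^{e+2}rM^{e-1}=N(e,r,\ell)$.
\end{proof}

\subsection{Choosing a projection}

For $q \in Q(V)$ and $w \in \Hom(V,W)$, consider the irreducible variety
\[ Z(q,w):=\ol{\{\psi_*q^w \mid \psi \in \Hom(V,E)\}} \subseteq Q^W(E). \]
Its dimension is lower semicontinuous in $(q,w)$. Indeed, it equals
$\dim \Hom(V,E)$ minus the smallest local fibre dimension of
$\psi \mapsto \psi_*q^w$, and the local fibre dimension is upper
semicontinuous in $(q,w,\psi)$. For $\phi \in \Hom(V,U)$ and
$w \in \Hom(U,W)$ we have $\psi_*(\phi_*q)^w=(\psi\phi)_*q^{w\phi}$, and
therefore
\begin{equation} \label{eq:Incl}
Z(\phi_*q,w) \subseteq Z(q,w\phi).
\end{equation}

\begin{prop} \label{prop:Transfer}
Let $(b,q) \in B \times Q(V)$ satisfy
$(b,\phi_*q) \in \ol{\im(\alpha_U)}$ for all $\phi \in \Hom(V,U)$. Then
there is a $\phi \in \Hom(V,U)$ with the following property. If $C$ is a
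tube in $P \oplus Q$ and $(p,\phi_*q) \in C(U)$ for some
$p \in P(U)_\Omega$, then $(p',q) \in C(V)$ for some
$p' \in P(V)_\Omega$.
\end{prop}

\begin{proof}
If $(b',q')=\alpha_U(a,p)$ and $w \in \Hom(U,W)$, then \eqref{eq:Shift}
gives
\[ w_*q'+\psi_*(q')^w=\alpha^{(1)}(a,\ w_*p+\psi_*p^w). \]
The right-hand side depends on $\psi$ only through
$\psi_*p^w \in P^W(E)$, so $\dim Z(q',w) \leq \delta$. By semicontinuity,
this holds for all $(b',q') \in \ol{\im(\alpha_U)}$. Hence
\[ \delta':=\max\{\dim Z(\phi_*q,w) \mid \phi \in \Hom(V,U),\
w \in \Hom(U,W)\} \leq \delta. \]
The maximum is attained on a nonempty open set of pairs $(\phi,w)$.

We claim that $\dim Z(q,v) \leq \delta'$ for all $v \in \Hom(V,W)$.
Suppose that this fails for some $v$. Given
$\psi_1,\ldots,\psi_k \in \Hom(V,E)$, let $Z_k$ be the closure of
\[ \{(\sigma_1\psi_1+\cdots+\sigma_k\psi_k)_*q^v \mid
\sigma_1,\ldots,\sigma_k \in \End(E)\}. \]
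This is an irreducible subvariety of $Z(q,v)$. If it is a proper
subvariety, then we can choose $\psi_{k+1}$ with
$(\psi_{k+1})_*q^v \notin Z_k$, and then $\dim Z_{k+1}>\dim Z_k$. So we
can choose $\psi_1,\ldots,\psi_{\delta+1}$ with
$\dim Z_{\delta+1}>\delta'$. Let
$\phi:=(v,\psi_1,\ldots,\psi_{\delta+1}):V \to U$ and let $w:U \to W$ be
the projection. Then $Z(\phi_*q,w) \supseteq Z_{\delta+1}$, contrary to
the definition of $\delta'$. This proves the claim.

Now fix a $\phi$ for which the open set of $w$ with
$\dim Z(\phi_*q,w)=\delta'$ is nonempty. For these $w$, the claim and
irreducibility show that \eqref{eq:Incl} is an equality. Let $C$ be a
tube with $(p,\phi_*q) \in C(U)$. The dense set provided by
Theorem~\ref{thm:Elim} contains one of these $w$; let $D$ be the
corresponding tube in $Q^W$, defined by $D_0 \subseteq Q^W(E)_\Omega$.
The set $D_0 \cap Q^W(E)$ contains $\psi_*(\phi_*q)^w$ for all
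$\psi \in \Hom(U,E)$, and it is closed by Lemma~\ref{lm:Tubes}(2). So it
contains $Z(\phi_*q,w)=Z(q,w\phi)$, which means that
$q^{w\phi} \in D(V)$. Since $\pi(q^{w\phi})=q$,
Theorem~\ref{thm:Elim}(2) supplies $p'$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
By Lemma~\ref{lm:Size}, it suffices to show that both subsets are
determined in dimension $\dim U$. Let
$h_1,\ldots,h_k \in K[A \times P(E)]$ be equations for $Y(E)$.

We first treat the closure. Let $(b,q) \in B \times Q(V)$ be such that
$(b,\phi_*q) \in \ol{\alpha(Y(U))}$ for all $\phi \in \Hom(V,U)$, and fix
$\phi$ as in Proposition~\ref{prop:Transfer}. Choose an $\Omega$-point
$(a,p)$ of $Y(U)$ such that $\alpha(a,p)$ is an $\cO$-point reducing to
$(b,\phi_*q)$. Choose $\beta \in \Omega^*$ and a nonzero $\eta \in \fm$
with $p \in \beta P(U)_\cO$ and
$\alpha^{(1)}(a,p)-\phi_*q \in \eta\,Q(U)_\cO$. For
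$\varepsilon \in \Omega^*$, let $C_\varepsilon$ be the tube in
$P \oplus Q$ defined by the following conditions on
$(x,y) \in P(E)_\Omega \oplus Q(E)_\Omega$:
\[ x \in \beta P(E)_\cO, \qquad
\alpha^{(1)}(a,x)-y \in \eta\,Q(E)_\cO, \qquad
h_i(a,x) \in \varepsilon\cO \text{ for all } i. \]
Then $(p,\phi_*q) \in C_\varepsilon(U)$, so there is a $p_\varepsilon$
with $(p_\varepsilon,q) \in C_\varepsilon(V)$. Since $P$ and $Q$ are
$\ell$-separated, this implies
\begin{equation} \label{eq:Approx}
p_\varepsilon \in \beta P(V)_\cO, \qquad
\alpha^{(1)}(a,p_\varepsilon)-q \in \eta\,Q(V)_\cO, \qquad
h_i(a,\psi_*p_\varepsilon) \in \varepsilon\cO
\end{equation}
for all $i$ and all $\psi \in \Hom(V,E)$. In particular,
$\alpha(a,p_\varepsilon)$ is an $\cO$-point that reduces to $(b,q)$.

Let $f \in K[B \times Q(V)]$ vanish on $\alpha(Y(V))$. The pull-backs of
the $h_i$ along the maps $\psi$ cut out $Y(V)$. By the Nullstellensatz, a
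power of $f \circ \alpha_V$ is a finite linear combination of these
pull-backs with coefficients in $K[A \times P(V)]$. By the first part of
\eqref{eq:Approx}, the values of these coefficients at
$(a,p_\varepsilon)$ are bounded independently of $\varepsilon$. By the
last part, $f(\alpha(a,p_\varepsilon)) \in \fm$ when $|\varepsilon|$ is
small enough. Reducing modulo $\fm$ gives $f(b,q)=0$. Hence
$(b,q) \in \ol{\alpha(Y(V))}$.

Now suppose that $(b,\phi_*q)$ lies in $\alpha(Y(U))$ itself for all
$\phi$. Then in the construction above we may take for $(a,p)$ a
$K$-point, and $\beta=1$ and $\eta=\varepsilon=t$. By \eqref{eq:Approx},
the reduction $p' \in P(V)$ of $p_\varepsilon$ is defined and satisfies
$(a,p') \in Y(V)$ and $\alpha(a,p')=(b,q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Strength}]
Apply Theorem~\ref{thm:Upper} to the morphisms in
Example~\ref{ex:Strength}, with $e=d-1$ and $\ell=d$. The length of $P$
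is at most $2k\sum_{j=1}^{d-1}j^j \leq 2kd^{d-1}=:r$, and
$\ell^{e+2}r=2kd^{2d}$.
\end{proof}

\subsection{The implicitisation algorithm}

Suppose that all data are defined over an infinite computable subfield
$K_0$ of $K$. To implicitise $\alpha$, put $N:=N(e,r,\ell)$ and compute
equations for $\ol{\im(\alpha_{K^N})}$ by one Gr\"obner basis
elimination. Their pull-backs define $\ol{\im(\alpha_V)}$ for all $V$.
Linear maps defined over $K_0$ suffice here, because they are dense among
all linear maps. This recovers the Main Theorem of \cite{BDV24} and
extends it to positive characteristic. It uses neither a
parameterisation, nor a search for certificates, nor Noetherianity of
polynomial functors.

\section{The lower bound} \label{sec:Lower}

\subsection{The result}

\begin{thm} \label{thm:Lower}
Let $k \geq 1$ and $m \geq 2$. There are direct sums $P,Q$ of functors
$T^i$ with $1 \leq i \leq 3k+2$, where $P$ has at most $4 \cdot 5^km^2$
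summands, and a morphism $\alpha:P \to Q$ whose image closure is not
determined in dimension $m^{2^{k+1}}$.
\end{thm}

We will express the statement that a vector lies in a given subspace of
dimension $m^{2^{k+1}}$ by a small system of linear equations in tensors.
The solutions of this system will be unique, which is what allows us to
control the closure.

\subsection{Linear systems of tensors}

A \emph{system} consists of finitely many symbols, called
\emph{parameters} and \emph{unknowns}, and finitely many equations. Each
symbol has a positive degree $i$ and stands for an element of
$V^{\otimes i}$. Each equation sets equal to zero a $K$-linear
combination of terms of a common degree. A term is an unknown, or the
tensor product of a parameter and an unknown, followed by a permutation
of the tensor factors. The \emph{size} of a system is its number of
symbols, and its \emph{degree} is the largest degree of a symbol or an
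equation. Two unknowns are marked as \emph{input} and \emph{output}.

\begin{de}
Fix $V \in \Vec$, a subspace $L$ of a tensor power of $V$, and a linear
map $\Lambda$ from $L$ to a tensor power of $V$. A system, together with
values for its parameters, \emph{encodes} $\Lambda$ if taking the input
is a bijection from its set of solutions onto $L$, and in each solution
the output is the image of the input under $\Lambda$.
\end{de}

If a system encodes an injective map, then exchanging input and output
gives a system that encodes the inverse map. Next, suppose that $\Lambda$
and $\Lambda'$ are encoded, and that a permutation $\varsigma$ of the
tensor factors maps the image of $\Lambda$ into the domain of $\Lambda'$.
Then $\Lambda' \circ \varsigma \circ \Lambda$ is encoded by the disjoint
union of the two systems, with one more equation that links the output of
the first to the input of the second. In this construction the sizes add
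up, and the degree is the larger of the two degrees.

\subsection{Repeated squaring}

Fix $k$ and $m$ as in Theorem~\ref{thm:Lower}. Let $V$ have dimension
$m^{2^{k+1}}+1$. Choose subspaces $V_0,\ldots,V_{k+1}$ of $V$ with
$\dim V_i=m^{2^i}$, and isomorphisms
$\mu_i:V_i \otimes V_i \to V_{i+1}$.

\begin{lm} \label{lm:Square}
Let $0 \leq i \leq k$ and $a,j \geq 0$, with $j+a \geq 1$ and
$j+i \geq 1$. For every linear map
$\lambda:V_i \otimes V_i \to V^{\otimes a}$, the map
\[ \lambda \otimes \id:V_i \otimes V_i \otimes V^{\otimes j} \to
V^{\otimes(a+j)} \]
is encoded by a system of size at most $4 \cdot 5^im^2$ and degree at
most $j+\max\{a,1\}+3i+1$.
\end{lm}

\begin{proof}
We use induction on $i$. For $i=0$ we have $j \geq 1$. Let
$x_1,\ldots,x_m$ be a basis of $V_0$, and take the equations
\[ u_{\mathrm{in}}=\sum_{g,h} (x_g \otimes x_h) \otimes u_{gh}, \qquad
u_{\mathrm{out}}=\sum_{g,h} \lambda(x_g \otimes x_h) \otimes u_{gh}. \]
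The $u_{gh}$ are unknowns of degree $j$, and the input determines them.
The tensors $x_g \otimes x_h$ and $\lambda(x_g \otimes x_h)$ are values
of parameters, except that the latter are scalar coefficients if $a=0$.
The size is at most $3m^2+2 \leq 4m^2$, and the degree is
$j+\max\{a,2\}$.

Assume the lemma for some $i<k$, and let
$\lambda:V_{i+1} \otimes V_{i+1} \to V^{\otimes a}$. Let $(v_g)$ be a
basis of $V_i$. Define $\omega:V_i \otimes V_i \to K$ by
$\omega(v_g \otimes v_h)=\delta_{gh}$, and define
$\lambda':V_i \otimes V_i \to V^{\otimes(a+2)}$ by
\[ \lambda'(x):=\sum_{g,h}
\lambda\bigl(\mu_i(x) \otimes \mu_i(v_g \otimes v_h)\bigr)
\otimes v_g \otimes v_h. \]
Then $\lambda$ is the composition
\begin{align*}
V_{i+1} \otimes V_{i+1}
&\xrightarrow{\mu_i^{-1} \otimes \id} V_i^{\otimes 2} \otimes V_{i+1}
\xrightarrow{\lambda' \otimes \id}
V^{\otimes a} \otimes V_i^{\otimes 2} \otimes V_{i+1}\\
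&\xrightarrow{\id \otimes \mu_i^{-1}}
V^{\otimes a} \otimes V_i^{\otimes 4}
\longrightarrow V^{\otimes a} \otimes V_i^{\otimes 2}
\longrightarrow V^{\otimes a},
\end{align*}
where the fourth map applies $\omega$ to the first and third copies of
$V_i$, and the fifth applies $\omega$ to the remaining two. Tensor this
sequence with $V^{\otimes j}$. Up to permutations of the factors, each of
the five maps is then the restriction of a map as in the induction
hypothesis, or of the inverse of one. The pairs that take the role of
$(a,j)$ are
\[ (1,j+1), \quad (a+2,j+1), \quad (1,j+a+2), \quad (0,j+a+2), \quad
(0,j+a). \]
In each pair the second entry is positive, so the induction hypothesis
applies. It gives five systems of size at most $4 \cdot 5^im^2$ and
degree at most $(j+a+3)+3i+1=j+a+3(i+1)+1$. Composing them completes the
induction.
\end{proof}

\subsection{The morphism}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
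Apply Lemma~\ref{lm:Square} with $i=k$, $a=1$, $j=0$ and
$\lambda=\mu_k$. We obtain a system of size at most $4 \cdot 5^km^2$ and
degree at most $3k+2$. Let $P'$, $P''$ and $Q'$ be the direct sums with
one tensor power for each parameter, each unknown and each equation,
respectively. Let $y_0 \in P'(V)$ be the tuple of parameter values for
which the system encodes $\mu_k$. For any vector space $U$ and any
$y \in P'(U)$, let
\[ L_y:P''(U) \to Q'(U) \oplus U \]
be the linear map that sends a tuple of values of the unknowns to the
left-hand sides of the equations, followed by the output. Put
$P:=P' \oplus P''$ and $Q:=P' \oplus Q' \oplus T^1$. Then
$\alpha(y,u):=(y,L_y(u))$ is a morphism $P \to Q$. Let $X$ be its image
closure. Pick $v \in V \setminus V_{k+1}$ and put
$q:=(y_0,0,v) \in Q(V)$.

As the system encodes the injective map $\mu_k$, the map $L_{y_0}$ is
injective, and a vector $(0,v')$ lies in its image if and only if
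$v' \in V_{k+1}$. For $(y,z) \in P'(V) \oplus (Q'(V) \oplus V)$, append
the column $z$ to the matrix of $L_y$. The columns of the resulting
matrix are linearly dependent on $\im(\alpha_V)$, and hence on $X(V)$. At
$q$ they are independent. So $q \notin X(V)$.

Now let $U$ have dimension $m^{2^{k+1}}$. A general $\phi \in \Hom(V,U)$
maps $V_{k+1}$ onto $U$, so that $\phi(v)=\phi(v')$ for some
$v' \in V_{k+1}$. Since $(y_0,0,v') \in \im(\alpha_V)$, we find
$\phi_*q=\phi_*(y_0,0,v') \in X(U)$. As $X(U)$ is closed, this holds for
all $\phi$. Hence $X$ is not determined in dimension $\dim U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
The upper bound is Theorem~\ref{thm:Main} with $\ell=e+1$. For the lower
bound, put $k:=\lfloor (e-2)/3 \rfloor$ and
$m:=\lfloor (r/(4 \cdot 5^ke^e))^{1/2} \rfloor$, which is at least $2$
for large $r$. The functors in Theorem~\ref{thm:Lower} have degree at
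most $e$, and $P$ has length at most $4 \cdot 5^km^2e^e \leq r$. Hence
$n(e,r)>(m^2)^{2^k} \geq c_e\,r^{2^k}$.
\end{proof}

\section{Conclusion}

The dimension in which an image closure is determined can be bounded in
terms of the two functors alone, without looking at the morphism. For
fixed degree $e$, the worst case grows polynomially with the length $r$
of the source, and the exponent
$\limsup_{r \to \infty} \log n(e,r)/\log r$ is $2^{\Theta(e)}$. We have
not determined this exponent exactly: for $e \geq 5$ it lies between
$2^{\lfloor (e-2)/3 \rfloor}$ and $(e-1)2^{e-1}+1$. The examples in
Section~\ref{sec:Lower} show that a linear bound for a particular family,
such as the one conjectured in \cite{FGOV25}, will have to use special
properties of that family.

\end{document}
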